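\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ps}{\mathcal{P}^{\mathrm{sym}}}
\renewcommand{\rho}{\varrho}
\renewcommand{\bar}[1]{\overline{#1}}

\title{The spectral radius of step-reinforced\\ random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A step-reinforced random walk repeats one of its past steps with probability $q$, and otherwise takes a fresh step. On nonamenable groups, exponential upper bounds on its return probabilities are known, but the rate of decay was not. We show that this rate exists for every symmetric finitely supported step law, and identify it by a variational formula. The resulting spectral radius is strictly larger than Kesten's on every nonamenable group when $q\geq 1/2$. On Cayley trees of degree $d$, the two agree up to a memory of order $d^{-1/2}$. For $d=3$ and $d=4$, we compute the critical memory and prove that the transition has infinite order.
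\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with identity $e$, generated by a finite symmetric set $S$ with $d\geq2$ elements, and let $\mu$ be a symmetric probability measure with support $S$. A sequence of steps $(\xi_n)_{n\geq1}$ in $S$ defines a walk and a sequence of empirical step distributions,
\[
Z_n\coloneqq \xi_1\cdots\xi_n,\qquad L_n\coloneqq\frac1n\sum_{i=1}^n\delta_{\xi_i}.
\]
When the steps are i.i.d.\ with law $\mu$, Kesten \cite{K1,K2} proved that $\P(Z_{2n}=e)^{1/2n}$ converges to the norm $\rho$ of convolution by $\mu$ on $\ell^2(\Gamma)$, and that this \textit{spectral radius} equals $1$ if and only if $\Gamma$ is amenable.

The \textit{step-reinforced} walk with memory $q\in[0,1)$ is defined by
\begin{equation}\label{E:def}
\P_q(\xi_{n+1}=s\mid \xi_1,\ldots,\xi_n)=\kappa_q(L_n)(s),\qquad \kappa_q(\psi)\coloneqq q\psi+(1-q)\mu,
\end{equation}
with $L_0\coloneqq\mu$. We also allow negative $q$, as long as these probabilities stay bounded away from $0$. For uniform $\mu$, this gives the elephant random walk, which was introduced on $\Z$ by Sch\"utz and Trimper \cite{ST} and on Cayley graphs by Mukherjee \cite{M}. The elephant recalls a uniformly chosen past step, repeats it with probability $p\in(0,1)$, and otherwise uses one of the other generators at random. The two parameters are related by $q=(dp-1)/(d-1)$.

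Mukherjee \cite{M} showed that on Cayley trees the speed does not depend on the memory. He bounded the return probability exponentially for $0<p<1/2$, and asked whether the decay is exponential in all regimes. Peres and Qin \cite{PQ} answered this question positively, on every nonamenable Cayley graph. These results are upper bounds, and they leave open the problem of finding the reinforced counterpart of Kesten's theorem: does the return probability have an exponential rate, what is this rate, and does memory change it? Since the walk is not Markovian, neither supermultiplicativity nor the spectral theorem applies directly.

We solve this problem here. Theorem~\ref{T:var} shows that on any group, $\P_q(Z_{2n}=e)^{1/2n}$ has a limit $\rho_q$, and expresses it in terms of the norms of convolution operators supported by $S$. Theorem~\ref{T:amen} shows that $\rho<\rho_q<1$ whenever $\Gamma$ is nonamenable and $q\geq1/2$. Weak memory, however, may leave the spectral radius unchanged. According to Theorem~\ref{T:tree}, on a Cayley tree of degree $d$ one has $\rho_q=\rho$ for $q\leq1/(6\sqrt d)$ and $\rho_q>\rho$ for $q\geq2/\sqrt d$. In degrees $3$ and $4$ we locate the transition exactly. For instance, on the free group with two generators,
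\[
\rho_q=\frac{\sqrt3}2\quad\text{if and only if}\quad q\leq\frac12\left(1-\frac1{\sqrt5}\right),
\]
and just above this threshold, $\rho_q-\rho$ is of order $\exp\big(-2\pi/\sqrt{5q(1-q)-1}\big)$. This transition occurs strictly before the familiar one at $q=1/2$, where the fluctuations of $L_n$ become superdiffusive. For $d\geq5$, we only determine the order of magnitude of the threshold.

Section~\ref{S:prel} gathers facts on convolution operators and closed words. The variational formula is proved in Section~\ref{S:var}, and applied to general groups in Section~\ref{S:amen} and to trees in Section~\ref{S:tree}. Section~\ref{S:mono} gives a condition under which $\rho_q$ is monotone in $q$, so that there is a single threshold.

\section{Preliminaries}\label{S:prel}

We first explain how to bound powers of non-symmetric convolution operators. We then count closed words with prescribed letter frequencies, and rewrite Kesten's spectral radius in these terms.

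\subsection{Notation and a power inequality}

For functions on $S$, we write $\langle w,a\rangle=\sum_s w(s)a(s)$ and $\bar w(s)=(w(s)+w(s^{-1}))/2$, and call $w$ symmetric if $w=\bar w$. Products and logarithms are taken pointwise, with $0\log0=0$. We denote the set of probability measures on $S$ by $\mathcal P$, and the subset of symmetric ones by $\Ps$. The entropy and the relative entropy are $H(\eta)=-\langle\eta,\log\eta\rangle$ and $H(\eta|\eta')=\langle\eta,\log(\eta/\eta')\rangle$. The \textit{type} of a word $(s_1,\ldots,s_n)$ is $n^{-1}\sum\delta_{s_i}$, and the word is \textit{closed} if $s_1\cdots s_n=e$.

We call $q<1$ \textit{admissible} if
\[
c_q\coloneqq\min_{\psi\in\mathcal P,\,s\in S}\kappa_q(\psi)(s)>0,
\]
and we assume this unless stated otherwise. Every $q\in[0,1)$ is admissible. For uniform $\mu$, the admissible range is $-1/(d-1)<q<1$.

Let $(\cdot,\cdot)$ be the inner product of $\ell^2(\Gamma)$. Set $\lambda(s)f(x)=f(s^{-1}x)$ and $\lambda(w)=\sum_s w(s)\lambda(s)$, so that
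\begin{equation}\label{E:words}
\sum_{s_1\cdots s_n=x}\ \prod_{i=1}^n w_i(s_i)=(\lambda(w_1)\cdots\lambda(w_n)\delta_e,\delta_x).
\end{equation}
For symmetric $w\geq0$, we put $N(w)\coloneqq\|\lambda(w)\|$. Thus $\max w\leq N(w)\leq\sum w$ and $\rho=N(\mu)$. For symmetric $w>0$, Kesten's theorem reads
\begin{equation}\label{E:kesten}
N(w)=\lim_{n\to\infty}(\lambda(w)^{2n}\delta_e,\delta_e)^{1/2n}.
\end{equation}

The conditional step laws in \eqref{E:def} need not be symmetric. The next lemma will let us symmetrize them at no exponential cost.

\begin{lemma}\label{L:power}
For every $w:S\to\R_+$ and $k\geq1$, we have $\|\lambda(w)^k\|\leq2N(\bar w)^k$.
\end{lemma}

\begin{proof}
The numerical radius of an operator $A$ on a complex Hilbert space is $r(A)=\sup_{\|f\|=1}|(Af,f)|$. It satisfies $\|A\|\leq2r(A)$, and Berger's power inequality states that $r(A^k)\leq r(A)^k$; see \cite{P}. It therefore suffices to note that
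\[
|(\lambda(w)f,f)|\leq(\lambda(w)|f|,|f|)=(\lambda(\bar w)|f|,|f|)\leq N(\bar w)\|f\|^2.\qedhere
\]
\end{proof}

\subsection{The entropy of closed words}

For $\eta\in\Ps$, define
\begin{equation}\label{E:h}
h(\eta)\coloneqq\inf\left\{\log N(w)-\langle\eta,\log w\rangle:\ w>0\text{ symmetric}\right\}.
\end{equation}
This is a concave upper semicontinuous function with values in $[0,\log d]$. It is a multivariate cogrowth exponent; see \cite{GQS} for exponents of this kind and their Legendre duality. We need the following counting statement.

\begin{lemma}\label{L:count}
Let $\eta\in\Ps$ and $\varepsilon>0$. There are an even $\ell$ and $\eta'\in\Ps$ with $\|\eta'-\eta\|_\infty\leq\varepsilon$ such that, for every multiple $k$ of $\ell$, at least $\e^{k(h(\eta)-\varepsilon)}$ closed words of length $k$ have type $\eta'$.
\end{lemma}

\begin{proof}
Consider the pairs $(\eta',y)\in\Ps\times\R$ such that, for some even $\ell$, at least $\e^{\ell y}$ closed words of length $\ell$ have type $\eta'$. Concatenation shows that this property passes to multiples of $\ell$, and that the closure $\mathcal K$ of this set of pairs is convex. Concatenating words $(s,s^{-1})$ shows that $\mathcal K\supset\Ps\times\{0\}$. Hence $\mathcal K$ is the hypograph of a concave upper semicontinuous function $g:\Ps\to[0,\log d]$, and we must prove that $g\geq h$.

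Fix a symmetric $w>0$. There are polynomially many types of a given length. By \eqref{E:words} and \eqref{E:kesten}, we can thus find types $\alpha_n$ such that the number $C_n$ of closed words with length $2n$ and type $\alpha_n$ satisfies
\[
\frac{\log C_n}{2n}+\langle\alpha_n,\log w\rangle\geq\log N(w)-o(1).
\]
Following one such word by the formal inverse of another produces $C_n^2$ closed words with length $4n$ and type $\bar\alpha_n$. Therefore $\max(g+\langle\cdot,\log w\rangle)\geq\log N(w)$. The Fenchel--Moreau theorem, applied in the space of symmetric functions, now gives
\[
g(\eta)=\inf_w\big\{\max(g+\langle\cdot,\log w\rangle)-\langle\eta,\log w\rangle\big\}\geq h(\eta).\qedhere
\]
\end{proof}

Lower bounds on $h$ will come from a dual formula. Let $\mathcal C$ be the compact convex set of symmetric $a\in[0,1]^S$ such that $\langle w,a\rangle\leq N(w)$ for all symmetric $w\geq0$. It contains $\mu$. For a real unit vector $f\in\ell^2(\Gamma)$, it contains the function
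\[
a_f(s)\coloneqq(\lambda(s)f,f)
\]
whenever the latter is nonnegative. Since $\lambda(w)$ is self-adjoint and preserves positivity, $N(w)=\sup_{f\geq0}\langle w,a_f\rangle$, and hence $N(w)=\max_{a\in\mathcal C}\langle w,a\rangle$. We set
\[
\Phi(\eta)\coloneqq\max_{a\in\mathcal C}\langle\eta,\log a\rangle,\qquad \eta\in\Ps.
\]

\begin{lemma}\label{L:dual}
For every $\eta\in\Ps$, we have $h(\eta)=H(\eta)+\Phi(\eta)$.
\end{lemma}

\begin{proof}
Let $a$ attain the maximum, so that $a>0$ on the support of $\eta$. By Jensen's inequality, $\log N(w)\geq\log\langle w,a\rangle\geq\langle\eta,\log(wa/\eta)\rangle$, which gives $h\geq H+\Phi$. Conversely, let $w=\eta/a$ on the support of $\eta$ and $w=0$ elsewhere. First order optimality of $a$ says that $\langle w,a'\rangle\leq1$ for all $a'\in\mathcal C$, so $N(w)\leq1$. We conclude by using $w+\varepsilon$ in \eqref{E:h} and letting $\varepsilon\downarrow0$.
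\end{proof}

\subsection{The case without memory}

By \eqref{E:h}, $h(\eta)+\langle\eta,\log\mu\rangle\leq\log\rho$ for every $\eta\in\Ps$. Take $a\in\mathcal C$ with $\langle\mu,a\rangle=\rho$. Lemma~\ref{L:dual} then gives
\begin{equation}\label{E:bench}
h(\eta_a)+\langle\eta_a,\log\mu\rangle=\log\rho,\qquad\text{where }\eta_a\coloneqq\mu a/\rho.
\end{equation}
Without memory, the walk can thus return at the optimal rate while using its steps with frequencies that are constant in time. With memory, we have to let these frequencies vary.

\section{The reinforced spectral radius}\label{S:var}

A \textit{control} is a measurable map $\eta:(0,1]\to\Ps$. Its running average and its value are
\[
\psi_t\coloneqq\frac1t\int_0^t\eta_u\,\dd u,\qquad
A_q(\eta)\coloneqq\int_0^1\Big(h(\eta_t)+\langle\eta_t,\log\kappa_q(\psi_t)\rangle\Big)\dd t.
\]
We define $\rho_q$ by
\begin{equation}\label{E:rhoq}
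\log\rho_q\coloneqq\sup_\eta A_q(\eta)=\sup_\eta\int_0^1\Big(\Phi(\eta_t)-H(\eta_t|\kappa_q(\psi_t))\Big)\dd t,
\end{equation}
where the second expression comes from Lemma~\ref{L:dual}. Note that $\rho_0=\rho$. Moreover $\rho_q$ is continuous in $q$, since $A_q(\eta)$ is locally Lipschitz in $q$, uniformly in $\eta$.

\begin{theorem}\label{T:var}
For every admissible $q$,
\[
\lim_{n\to\infty}\P_q(Z_{2n}=e)^{1/2n}=\lim_{n\to\infty}\ \sup_{x\in\Gamma}\P_q(Z_n=x)^{1/n}=\rho_q.
\]
\end{theorem}

The relative entropy term in \eqref{E:rhoq} is the cost that governs large deviations of $L_n$. It is due to Budhiraja and Waterbury \cite{BW}, and its form with running averages is taken from Bertoin and Mallein \cite[Theorem 3.1]{BM}; see also \cite{F} for two-color urns. Those results do not suffice here, because the event $\{Z_n=e\}$ depends on the order of the individual steps. We therefore work directly with words.

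For $\eta^1,\ldots,\eta^m\in\mathcal P$, set $\psi^j=(\eta^1+\cdots+\eta^j)/j$ and $p^j=\kappa_q(\psi^j)$. When the $\eta^j$ are symmetric, set also
\[
A_q^m(\eta^1,\ldots,\eta^m)\coloneqq\frac1m\sum_{j=1}^m\big(h(\eta^j)+\langle\eta^j,\log p^j\rangle\big).
\]

\begin{lemma}\label{L:block}
Let $\varepsilon_m\coloneqq|q|(1+\log m)/(c_qm)$.
\begin{enumerate}
\item[(i)] If a word $\mathbf s$ of length $n=mk$ consists of $m$ blocks of length $k$ with types $\eta^1,\ldots,\eta^m$, then
\[
\Big|\frac1n\log\P_q\big((\xi_1,\ldots,\xi_n)=\mathbf s\big)-\frac1m\sum_{j=1}^m\langle\eta^j,\log p^j\rangle\Big|\leq\varepsilon_m.
\]
\item[(ii)] We have $\sup A^m_q\leq\log\rho_q+\varepsilon_m$, and $\sup A_q^m\to\log\rho_q$ as $m\to\infty$ along powers of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\psi\mapsto\log\kappa_q(\psi)$ is $|q|/c_q$-Lipschitz for the supremum norm. If the index $i$ lies in the $j$th block, then $\|L_{i-1}-\psi^j\|_\infty\leq1/j$. Summing over $i$ proves (i).

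In the same way, for the control equal to $\eta^j$ on $((j-1)/m,j/m]$, one has $\|\psi_t-\psi^j\|_\infty\leq1/j$ on that interval. The value of this control thus differs from $A_q^m(\eta^1,\ldots,\eta^m)$ by at most $\varepsilon_m$. Now take any control $\eta$, and let $\eta^{(m)}$ be obtained by averaging $\eta$ over each of these intervals. Along powers of $2$, $\eta^{(m)}\to\eta$ almost everywhere. Jensen's inequality for $h$ and dominated convergence for the other term give $\liminf A_q(\eta^{(m)})\geq A_q(\eta)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:var}]
We start with the upper bound. Take $n=mk$ and $x\in\Gamma$. Fix block types $\eta^1,\ldots,\eta^m$, which need not be symmetric, and let $P$ be the probability that the steps have these block types and that $Z_n=x$. For any symmetric positive functions $g^1,\ldots,g^m$, Lemma~\ref{L:block}(i), \eqref{E:words} and Lemma~\ref{L:power} give
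\begin{align*}
\e^{-n\varepsilon_m}P
&\leq\big(\lambda(p^1g^1)^k\cdots\lambda(p^mg^m)^k\delta_e,\delta_x\big)\prod_{j=1}^m\e^{-k\langle\eta^j,\log g^j\rangle}\\
&\leq2^m\exp\Big(k\sum_{j=1}^m\big(\log N(\bar p^jg^j)-\langle\bar\eta^j,\log g^j\rangle\big)\Big).
\end{align*}
The infimum over $g^j$ of the $j$th summand is $h(\bar\eta^j)+\langle\bar\eta^j,\log\bar p^j\rangle$. Since $\kappa_q$ is affine and $\mu$ is symmetric, $\bar p^j=\kappa_q(\bar\psi^j)$. Therefore
\[
P\leq2^m\exp\big(nA_q^m(\bar\eta^1,\ldots,\bar\eta^m)+n\varepsilon_m\big).
\]
Summing over block types and using Lemma~\ref{L:block}(ii), we get
\[
\sup_x\P_q(Z_n=x)\leq2^m(k+1)^{dm}\rho_q^n\,\e^{2n\varepsilon_m}.
\]
The left-hand side grows by a factor at most $d$ when $n$ increases by one. Letting $k$ and then $m$ go to infinity yields $\limsup_n\sup_x\P_q(Z_n=x)^{1/n}\leq\rho_q$.

For the lower bound, fix symmetric $\eta^1,\ldots,\eta^m$ and $\varepsilon>0$. Apply Lemma~\ref{L:count} to each $\eta^j$, with a common $\ell$, and concatenate $m$ of the resulting closed words of length $k$, one for each $j$. By Lemma~\ref{L:block}(i), for every multiple $n=mk$ of $m\ell$,
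\[
\frac1n\log\P_q(Z_n=e)\geq A_q^m(\eta^1,\ldots,\eta^m)-\varepsilon_m-C\varepsilon,
\]
where $C$ depends only on $q$ and $\mu$. Since $\P_q(Z_{n+2}=e)\geq c_q^2\,\P_q(Z_n=e)$, the same bound holds for the lower limit along all even $n$. Lemma~\ref{L:block}(ii) then gives $\liminf_n\P_q(Z_{2n}=e)^{1/2n}\geq\rho_q$. Odd times are handled by the inequality $\P_q(Z_{2n+1}=s)\geq c_q\P_q(Z_{2n}=e)$ for $s\in S$.
\end{proof}

\section{Reinforcement and amenability}\label{S:amen}

We next compare $\rho_q$ with $\rho$ on a general group. It turns out that $\Gamma$ is amenable if and only if $\rho_{1/2}=\rho$.

\begin{theorem}\label{T:amen}
The reinforced spectral radius has the following properties.
\begin{enumerate}
\item[(i)] \textbf{Lower bound:} $\rho_q\geq\max(\rho,q)$ for every $q\in[0,1)$.
\item[(ii)] \textbf{Kesten's criterion:} For every admissible $q$, $\rho_q=1$ if and only if $\Gamma$ is amenable.
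\item[(iii)] \textbf{Strict increase:} If $\Gamma$ is nonamenable, there is $q_*<1/2$ such that $\rho_q>\rho$ for every $q\in(q_*,1)$.
\end{enumerate}
\end{theorem}

For elephant random walks, the inequality $\rho_q<1$ on nonamenable groups is the result of Peres and Qin \cite{PQ} quoted above.

\begin{proof}[Proof of (i) and (ii)]
We use the constant control $\eta_a$ of \eqref{E:bench}. Concavity of the logarithm gives
\begin{equation}\label{E:gain}
\log\rho_q\geq\log\rho+qH(\eta_a|\mu),\qquad q\in[0,1).
\end{equation}
Cyclic groups are amenable, so the indicator function of a pair $\{s,s^{-1}\}$ belongs to $\mathcal C$. The uniform law $\eta$ on this pair thus has $\Phi(\eta)=0$, whence $\log\rho_q\geq-H(\eta|\kappa_q(\eta))\geq\log q$. This proves (i).

If $\Gamma$ is amenable, then $\rho=1$ and the constant $1$ belongs to $\mathcal C$, so the constant control $\mu$ has value $0$. Otherwise $\rho<1$. Since $\kappa_q(\psi)\geq c_q\mu$, the triangle inequality gives
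\begin{equation}\label{E:trivial}
h(\eta)+\langle\eta,\log\kappa_q(\psi)\rangle\leq\log N(\kappa_q(\psi))\leq\log(c_q\rho+1-c_q)<0
\end{equation}
for all $\eta,\psi\in\Ps$, and (ii) follows.
\end{proof}

For (iii), we perturb the constant control $\mu$. Time-dependent perturbations were used in \cite[Corollary 3.2]{BM} to show that constant controls are not optimal in the large deviations of $L_n$. The gain there is of first order. Here it is of second order, and the perturbation is spread over many time scales.

\begin{lemma}\label{L:hardy}
Let $\varphi$ be symmetric, with $\langle\mu,\varphi\rangle=0$ and $\langle\mu,\varphi^2\rangle=1$. Assume that for some $\beta\in(0,1)$,
\begin{equation}\label{E:beta}
\Phi\big(\mu(1+x\varphi)\big)\geq\log\rho+\beta x^2/2-O(|x|^3)\qquad\text{as }x\to0.
\end{equation}
Then $\rho_q>\rho$ for every $q\in(q_*,1)$, where $q_*=(1-\sqrt\beta)/2$. Moreover, there is $c>0$ such that for $q_*<q<1/2$,
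\[
\log(\rho_q/\rho)\geq c\,\e^{-\pi/\omega},\qquad\text{where }\omega=\sqrt{\frac{\beta-(1-2q)^2}{4(1-\beta)}}.
\]
\end{lemma}

We first deduce (iii) from this lemma.

\begin{proof}[Proof of (iii)]
Choose unit vectors $f_n\geq0$ with $(\lambda(\mu)f_n,f_n)\to\rho$, so that $\|(\lambda(\mu)-\rho)f_n\|\to0$. Along a subsequence, $a_{f_n}$ converges to some $a\in\mathcal C$ with $\langle\mu,a\rangle=\rho$. If $a$ is not constant, then $\eta_a\neq\mu$, and \eqref{E:gain} gives the claim with $q_*=0$. We therefore assume that $a\equiv\rho$.

Write $B_s=(\lambda(s)+\lambda(s^{-1}))/2$, fix $s_0\in S$, and let $g_n=(B_{s_0}-\rho)f_n$. Then $\|g_n\|\leq2$ and $(g_n,f_n)\to0$. We claim that $\liminf\|g_n\|>0$. Indeed, write $\rho=\cos\vartheta$ with $0<\vartheta<\pi/2$, and choose $k$ with $\cos k\vartheta<0$. The Chebyshev polynomial $T_k$ satisfies $T_k(B_{s_0})=B_{s_0^k}$. If $\|g_n\|\to0$ along a subsequence, then along that subsequence
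\[
0\leq(B_{s_0^k}f_n,f_n)\longrightarrow T_k(\rho)=\cos k\vartheta<0,
\]
which is impossible.

After a further extraction, $\zeta(s)=\lim(B_sf_n,g_n)$ exists for every $s$. The function $\zeta$ is symmetric, $\langle\mu,\zeta\rangle=0$, and $\zeta(s_0)=\lim\|g_n\|^2>0$. For small real $\tau$, let $F_n$ be the normalization of $f_n+\tau g_n$. Any limit point of $a_{F_n}$ has the form $\rho+2\tau\zeta+O(\tau^2)$. It is positive, and so it belongs to $\mathcal C$. Put $\varphi=\zeta/\langle\mu,\zeta^2\rangle^{1/2}$. After rescaling $\tau$, we have found elements of $\mathcal C$ of the form $\rho(1+\tau\varphi+O(\tau^2))$. Hence for some $C\geq1$ and all small $x$ and $\tau$,
\[
\Phi\big(\mu(1+x\varphi)\big)\geq\log\rho+x\tau-C\tau^2.
\]
Taking $\tau=x/(2C)$ gives \eqref{E:beta} with $\beta=1/(2C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:hardy}]
Let $y$ be a Lipschitz function on $[0,1]$ and let $x(t)=(ty(t))'$. For small $\alpha>0$, the control $\eta_t=\mu(1+\alpha x(t)\varphi)$ has $\kappa_q(\psi_t)=\mu(1+q\alpha y(t)\varphi)$. Expanding the relative entropy in \eqref{E:rhoq}, we obtain
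\begin{equation}\label{E:second}
\log(\rho_q/\rho)\geq\frac{\alpha^2}2Q-C\alpha^3\int_0^1(|x|+|y|)^3\dd t,
\end{equation}
where
\[
Q=\int_0^1\big(\beta x^2-(x-qy)^2\big)\dd t.
\]
This holds whenever $\alpha\,\||x|+|y|\|_\infty\leq1/C$, with $C$ independent of $y$ and of $q\in[0,1)$.

If $q\geq1/2$, take $y(t)=\max(t,\delta)^{q-1}$. Then $x=qy$ on $(\delta,1]$ and $x=y$ on $(0,\delta)$, so
\[
Q\geq\beta q^2\int_\delta^1t^{2q-2}\dd t-(1-q)^2\delta^{2q-1}.
\]
This is positive for small $\delta$, and then \eqref{E:second} is positive for small $\alpha$.

If $q_*<q<1/2$, let $L=\pi/\omega+1$ and $y(t)=t^{-1/2}u(\log t)$, where
\[
u(r)=\frac L\pi\,\e^{-L/2}\sin\Big(\frac{\pi(r+L)}L\Big)\quad\text{for }-L\leq r\leq0,
\]
and $u(r)=0$ for $r<-L$. Then $x=t^{-1/2}(u/2+u')$. The terms in $uu'$ integrate to zero, and
\[
Q=(1-\beta)\int_{-L}^0(\omega^2u^2-u'^2)\,\dd r=(1-\beta)\frac L2\Big(\frac{\omega^2L^2}{\pi^2}-1\Big)\e^{-L}\geq(1-\beta)\e^{-L}.
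\]
At $t=\e^r\geq \e^{-L}$, we have $|x|+|y|\leq(1+2(r+L))\e^{-(r+L)/2}$. Thus $|x|+|y|$ is bounded by an absolute constant, and the integral in \eqref{E:second} is at most an absolute constant times $\e^{-L}$. A small $\alpha$, chosen independently of $q$, completes the proof.
\end{proof}

\section{Elephant random walks on Cayley trees}\label{S:tree}

In this section, $\Gamma=\Z^{*d_1}*(\Z/2\Z)^{*d_2}$ with its standard generators, $d=2d_1+d_2\geq3$, and $\mu$ is uniform. The Cayley graph is the $d$-regular tree. We write
\[
v\coloneqq\frac{d-2}d,\qquad\sigma\coloneqq1+v^2,\qquad q_d\coloneqq\frac12\Big(1-\frac v{\sqrt{1+v^2}}\Big),
\]
and recall from \cite{K1} that $\rho=2\sqrt{d-1}/d=\sqrt{1-v^2}$. Note that $4\sigma q_d(1-q_d)=1$.

\begin{theorem}\label{T:tree}
On any such Cayley tree, the following holds for admissible $q$.
\begin{enumerate}
\item[(i)] \textbf{Strong memory:} If $q>\min(q_d,\rho)$, then $\rho_q>\rho$.
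\item[(ii)] \textbf{Weak memory:} If $q\leq1/(6\sqrt d)$, then $\rho_q=\rho$.
\item[(iii)] \textbf{Critical memory:} For $d\in\{3,4\}$, $\rho_q=\rho$ if and only if $q\leq q_d$.
\item[(iv)] \textbf{Infinite order:} For $d\in\{3,4\}$, there are $0<c<C<\infty$ such that, for $q>q_d$ close enough to $q_d$,
\[
c\,\e^{-\pi/\omega}\leq\rho_q-\rho\leq C\e^{-\pi/\omega},\qquad\text{where }\omega=\sqrt{\sigma q(1-q)-1/4}.
\]
\end{enumerate}
\end{theorem}

\begin{example}
We have $q_3=(1-1/\sqrt{10})/2$ and $q_4=(1-1/\sqrt5)/2$. In terms of the parameter $p$ of the elephant, the critical values are $(2-1/\sqrt{10})/3\approx0.561$ and $(5-3/\sqrt5)/8\approx0.457$. Statement (iii) cannot hold in all degrees, since $q_d>1/7$ for every $d$, whereas $\rho<2/\sqrt d$.
\end{example}

Singularities like the one in (iv) are known for percolation and for the Ising model on growing networks \cite{BJR,BCD}.

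\subsection{Convolution norms on the tree}

The norm $N$ is classically known in this setting; see \cite{AO} and \cite[Section 9]{W}. We give short proofs of the two bounds that we need. Define
\[
\chi(w)\coloneqq\frac{\sqrt{v^2+\rho^2w^2}-v^2}{\rho^2}.
\]
This function is smooth, with $\chi(1)=\chi'(1)=1$ and $\chi''(1)=v^2$. Concavity of the square root gives $\chi(w)\leq(1+w^2)/2$.

\begin{lemma}\label{L:norm}
\begin{enumerate}
\item[(i)] For every symmetric $w>0$, $N(w/d)\leq\frac\rho d\sum_s\chi(w(s))$.
\item[(ii)] For every $\gamma\in\Ps$ with $0<\gamma<1/2$, the function $2\sqrt{\gamma(1-\gamma)}$ belongs to $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Root the tree with edges $\{x,sx\}$ at $e$, and put $t=v/\rho$ and $R_s=\sqrt{t^2+w(s)^2}$. If $sx$ is a child of $x$, then for real $f$,
\[
2w(s)f(x)f(sx)\leq(R_s-t)f(x)^2+(R_s+t)f(sx)^2.
\]
Summing over the edges gives $N(w)\leq\sum_sR_s-(d-2)t$, which is the claim.

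(ii) Since $\mathcal C$ is closed, we may assume instead that $\gamma$ has total mass $g<1$. Let $m=\gamma/(1-\gamma)$, and set $f(x)=\prod_i m(s_i)^{1/2}$ when $x=s_1\cdots s_n$ in reduced form. We have $m(s)\leq2\gamma(s)$ and $m(s)(g-\gamma(s))\leq g\gamma(s)$. By induction, the sum of $f^2$ over reduced words of length $n$ starting with $s$ is at most $2g^{n-1}\gamma(s)$. So $T=\|f\|^2$ is finite.

The sum $T_s$ of $f^2$ over all reduced words starting with $s$ satisfies $T_s=m(s)(T-T_{s^{-1}})$. As $m(s)=m(s^{-1})<1$, this forces $T_s=\gamma(s)T$. Finally,
\[
(\lambda(s)f,f)=\sqrt{m(s)}\,(T-T_{s^{-1}})+\frac{T_{s^{-1}}}{\sqrt{m(s)}}=2\sqrt{\gamma(s)(1-\gamma(s))}\;T.\qedhere
\]
\end{proof}

Taking $\gamma=\mu$ shows that the constant $\rho$ belongs to $\mathcal C$. The constant control $\mu$ then yields
\begin{equation}\label{E:lower}
\rho_q\geq\rho\qquad\text{for every admissible }q.
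\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:tree}(i) and of the lower bound in (iv)]
The case $q>\rho$ follows from Theorem~\ref{T:amen}(i). Since $d\geq3$, there is a symmetric $\varphi$ with $\langle\mu,\varphi\rangle=0$ and $\langle\mu,\varphi^2\rangle=1$. Lemma~\ref{L:norm}(ii) with $\gamma=\mu(1+\tau\varphi)$ gives, writing $\iota=1/(d-1)$,
\begin{align*}
\Phi\big(\mu(1+x\varphi)\big)-\log\rho
&\geq\tfrac12\big\langle\mu(1+x\varphi),\,\log(1+\tau\varphi)+\log(1-\iota\tau\varphi)\big\rangle\\
&=\tfrac12(1-\iota)x\tau-\tfrac14(1+\iota^2)\tau^2+O(|x|^3+|\tau|^3).
\end{align*}
With $\tau=x(1-\iota)/(1+\iota^2)$, we obtain \eqref{E:beta} for
\[
\beta=\frac{(1-\iota)^2}{2(1+\iota^2)}=\frac{v^2}{1+v^2}.
\]
Lemma~\ref{L:hardy} now applies with $q_*=q_d$ and $\omega^2=\sigma q(1-q)-1/4$.
\end{proof}

\subsection{A verification lemma}

To bound the value of all controls at once, we use the verification method of optimal control. Lemma~\ref{L:norm}(i) reduces it to a differential inequality in one space variable. Let $I=[-1,d-1]$ and $\mathcal Y=\{y\in I^S:\sum_sy(s)=0\}$. For $f\in C^1(I)$, set
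\[
D_qf(y)\coloneqq\chi\big((1+qy)\e^{f'(y)}\big)-(1+qy)+f(y)-(1+y)f'(y),\qquad y\in I.
\]
Admissibility of $q$ ensures that $1+qy>0$ on $I$.

\begin{lemma}\label{L:verif}
Let $L>0$, and let $F(r,y)$ be a $C^1$ function on $[-L,0]\times I$ with $F(0,\cdot)\geq0$. Assume that, with $D_q$ acting on the second variable,
\[
\sum_s(\partial_rF+D_qF)(r,y(s))\leq0\qquad\text{for all }r\in[-L,0],\ y\in\mathcal Y.
\]
Then
\[
\log(\rho_q/\rho)\leq\e^{-L}\big(\log(1/\rho)+\max F(-L,\cdot)\big).
\]
In particular, $\rho_q=\rho$ if some $f\geq0$ in $C^1(I)$ satisfies $\sum_sD_qf(y(s))\leq0$ on $\mathcal Y$.
\end{lemma}

\begin{proof}
Given a control, put $y_t=d\,\psi_t-1\in\mathcal Y$. For $t\geq\e^{-L}$, define
\[
\theta_t(s)=\partial_yF(\log t,y_t(s)),\qquad G(t)=\frac td\sum_sF(\log t,y_t(s)).
\]
The function $G$ is absolutely continuous and $ty_t'=d\,\eta_t-(1+y_t)$. Hence, almost everywhere,
\[
G'(t)=\langle\eta_t,\theta_t\rangle+\frac1d\sum_s\big(F+\partial_rF-(1+y)\partial_yF\big)(\log t,y_t(s)).
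\]
Next use the symmetric weight $w=\kappa_q(\psi_t)\e^{\theta_t}=(1+qy_t)\e^{\theta_t}/d$ in \eqref{E:h}. By Lemma~\ref{L:norm}(i) and the inequality $\log u\leq u-1$,
\begin{multline*}
h(\eta_t)+\langle\eta_t,\log\kappa_q(\psi_t)\rangle+\langle\eta_t,\theta_t\rangle\\
\leq\log\rho+\frac1d\sum_s\Big(\chi\big((1+qy_t(s))\e^{\theta_t(s)}\big)-1-qy_t(s)\Big).
\end{multline*}
By our assumption, the integrand of $A_q(\eta)$ is thus at most $\log\rho-G'(t)$ on $[\e^{-L},1]$. On $(0,\e^{-L})$ it is negative, by \eqref{E:trivial}. Integrating and using $G(1)\geq0$ proves the first claim. For the second, take $F(r,\cdot)=f$, let $L\to\infty$, and recall \eqref{E:lower}.
\end{proof}

The following parametrization removes the square root from $\chi$. Let $z\in C^1(I)$ satisfy $z(0)=0$ and $z>-1/(1+v)$. Then
\[
W\coloneqq1+2z+\rho^2z^2=(1+z)^2-v^2z^2
\]
is positive, and $\chi(\sqrt W)=1+z$. Define
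\begin{equation}\label{E:f}
f_q(y)\coloneqq\int_0^y\log\frac{\sqrt{W(x)}}{1+qx}\,\dd x.
\end{equation}
Then $D_qf_q=z-qy+f_q-(1+y)f_q'$. This function vanishes at $0$, and
\begin{equation}\label{E:Dprime}
(D_qf_q)'(y)=\frac{q(1-q)y}{1+qy}-\frac{z'\big(y-\sigma z+\rho^2z(y-z)\big)}W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:tree}(ii)]
For $q\leq0$, take $z\equiv0$. Then $f_q\geq0$, and $D_qf_q\leq0$ by \eqref{E:Dprime}.

For $0<q\leq1/(6\sqrt d)$, take $f(y)=ay^2/2$ with $a=4q^2$. On $I$ we have $2ay\leq2/9$. Using $\chi(w)\leq(1+w^2)/2$ and then Taylor's formula,
\begin{align*}
D_qf(y)&\leq\frac{q^2-a}2y^2+qy(2+qy)\frac{\e^{2ay}-1}2+\frac{\e^{2ay}-1-2ay}2\\
&\leq ay^2\Big(-\frac38+\e^{2/9}\big(2q+(d+3)q^2\big)\Big).
\end{align*}
This is nonpositive, because $2q+(d+3)q^2<1/4$ and $\e^{2/9}<3/2$. In both cases Lemma~\ref{L:verif} applies.
\end{proof}

\subsection{Degrees three and four}

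Assume now that $d\in\{3,4\}$. Let $b=1/(2\sigma)$, so that $q_d(1-q_d)=b/2$. We choose
\[
z(y)=\begin{cases}by(1+y/6)&\text{if }y\geq0,\\ by(1-y/2)&\text{if }y<0,\end{cases}
\]
and define $f_q$ by \eqref{E:f}. The relevant constants are
\[
\begin{array}{c|cccc}
d&v&b&\rho^2b&q_d\\\hline
3&1/3&0.45&0.4&1/3<q_3<0.342\\
4&1/2&0.4&0.3&1/4<q_4<0.277
\end{array}
\]
In particular, $z\geq-3b/2>-1/(1+v)$ and $\rho b>q_d$. The rest of Theorem~\ref{T:tree} follows from the next estimate, whose proof we postpone.

\begin{lemma}\label{L:tech}
There is $c>0$ such that, for every $q\in[0,q_d]$, we have $f_q(y)\geq cy^2$ on $I$ and
\[
\sum_sD_qf_q(y(s))\leq-c\sum_s|y(s)|^3\qquad\text{for all }y\in\mathcal Y.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:tree}(iii) and of the upper bound in (iv)]
Lemmas~\ref{L:verif} and~\ref{L:tech} give $\rho_q=\rho$ for $0\leq q\leq q_d$. Together with (i) and (ii), this proves (iii).

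Now let $q=q_d+\delta$ with $\delta>0$ small. Write $f=f_{q_d}$ and, for small real $\alpha$,
\[
g_\alpha(y)=f(y)+(\alpha-\delta)y^2/2.
\]
Since $z'$ is Lipschitz, $q_dy+f'(y)=by+O(y^2)$. Taylor's formula gives
\[
\chi\big((1+qy)\e^\theta\big)-1-qy-\theta=\frac\sigma2(qy+\theta)^2-\frac{q^2y^2}2+R(q,y,\theta),
\]
where $R$ is smooth and vanishes to third order at $(y,\theta)=(0,0)$ for each $q$. On compact sets, we therefore have $\partial_\theta R=O(y^2+\theta^2)$ and $\partial_qR=O(|y|^3+|\theta|^3)$. Since $qy+g_\alpha'=q_dy+f'+\alpha y$, it follows that, uniformly on $I$,
\begin{align*}
D_qg_\alpha(y)-D_{q_d}f(y)
&=\big(2\sigma b\alpha+\sigma\alpha^2-q^2+q_d^2-\alpha+\delta\big)\frac{y^2}2+O\big((|\alpha|+\delta)|y|^3\big)\\
&=\Big(\sigma\alpha^2+\frac{\omega^2}\sigma\Big)\frac{y^2}2+O\big((|\alpha|+\delta)|y|^3\big).
\end{align*}
Lemma~\ref{L:tech} absorbs the error term. Thus there is $\alpha_0>0$ such that, whenever $|\alpha|\leq\alpha_0$ and $\delta\leq\alpha_0$, we have $g_\alpha\geq0$ and
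\[
\sum_sD_qg_\alpha(y(s))\leq\frac12\Big(\sigma\alpha^2+\frac{\omega^2}\sigma\Big)\sum_sy(s)^2,\qquad y\in\mathcal Y.
\]

We compensate the right-hand side by letting $\alpha$ depend on time. Set
\[
L=\frac2\omega\arctan\frac{\sigma\alpha_0}\omega,\qquad\alpha(r)=-\frac\omega\sigma\tan\big(\omega(r+L/2)\big),\quad r\in[-L,0].
\]
Then $|\alpha|\leq\alpha_0$ and $\alpha'=-\sigma\alpha^2-\omega^2/\sigma$. So $F(r,y)=g_{\alpha(r)}(y)$ satisfies the assumptions of Lemma~\ref{L:verif}, and it is bounded uniformly in $\delta$. Since $L\geq\pi/\omega-2/(\sigma\alpha_0)$, we conclude that $\log(\rho_q/\rho)\leq C\e^{-\pi/\omega}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:tech}]
For $y\geq0$, we have $\sqrt W\geq1+\rho z\geq1+\rho by$. For $y\leq0$, we have $\sqrt W\leq1+z\leq1+by$. As $b>\rho b>q_d$, the first claim follows from \eqref{E:f}.

The derivative in $q$ of $q(1-q)/(1+qy)$ has the sign of $1-2q-q^2y$, which is positive for $q\in[0,q_d]$ and $y\in I$. By \eqref{E:Dprime}, it follows that $D_qf_q\leq D\coloneqq D_{q_d}f_{q_d}$ on $I$, and it suffices to bound $D$.

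Write $z=by(1+u)$, where $u=y/6$ for $y\geq0$ and $u=-y/2$ for $y<0$. Then \eqref{E:Dprime} becomes
\begin{equation}\label{E:MW}
D'(y)=\frac{by}2\Big(\frac1{1+q_dy}-\frac MW\Big),
\end{equation}
where
\[
M=(1+2u)\big(1-u+2\rho^2by(1+u)(1-b-bu)\big).
\]
All decimal coefficients in the identities below are exact.

\smallskip\noindent\textit{The case $y=6u\geq0$.} For $d=3$,
\begin{align*}
W&=1+5.4u+11.88u^2+12.96u^3+6.48u^4,\\
M&=1+3.64u+3.76u^2-1.2u^3-4.32u^4,\\
\frac1{1+y/3}-\frac MW&=\frac{u(-0.24+0.84u+6.64u^2+13.2u^3+8.64u^4)}{1+7.4u+22.68u^2+36.72u^3+32.4u^4+12.96u^5}\leq\frac u2.
\end{align*}
For $d=4$,
\begin{align*}
W&=1+4.8u+9.12u^2+8.64u^3+4.32u^4,\\
M&=1+3.16u+3.04u^2-2.88u^4,\\
\frac1{1+y/4}-\frac MW&=\frac{u(0.14+1.34u+4.08u^2+7.2u^3+4.32u^4)}{1+6.3u+16.32u^2+22.32u^3+17.28u^4+6.48u^5}\leq\frac u3.
\end{align*}
Both inequalities follow by comparing coefficients. Since $q_d>1/d$, integrating \eqref{E:MW} gives
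\[
D(y)\leq\frac b6c_+y^3\quad\text{for }y\geq0,
\]
with $c_+=1/12$ for $d=3$ and $c_+=1/18$ for $d=4$.

\smallskip\noindent\textit{The case $y=-x$ with $0\leq x\leq1$.} For $d=3$,
\begin{align*}
W&=1-0.9x-0.27x^2+0.18x^3+0.045x^4,\\
M&=1+0.06x-0.98x^2+0.05x^3+0.09x^4,\\
M-(1+0.9x)W&=x(0.06+0.1x+0.113x^2-0.117x^3-0.0405x^4)\geq0.
\end{align*}
For $d=4$,
\begin{align*}
W&=1-0.8x-0.28x^2+0.12x^3+0.03x^4,\\
M&=1+0.14x-0.92x^2+0.06x^4,\\
M-(1+0.9x)W&=x(0.04+0.08x+0.132x^2-0.078x^3-0.027x^4)\geq0.
\end{align*}
Here the positive terms have lower degree and a larger sum of coefficients than the negative ones. On the other hand, $1/(1-q_dx)\leq1+xq_d/(1-q_d)$, and $q_d/(1-q_d)$ is less than $0.52$ for $d=3$ and less than $0.39$ for $d=4$. Integrating \eqref{E:MW} now gives
\[
D(y)\leq-\frac b6c_-|y|^3\quad\text{for }y\leq0,
\]
with $c_-=0.38$ for $d=3$ and $c_-=0.51$ for $d=4$.

\smallskip
Finally, any $y\in\mathcal Y$ has at most $d-1$ negative coordinates. By H\"older's inequality, its positive and negative parts satisfy
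\[
\sum_sy_+(s)^3\leq\Big(\sum_sy_+(s)\Big)^3=\Big(\sum_sy_-(s)\Big)^3\leq(d-1)^2\sum_sy_-(s)^3.
\]
In both degrees $(d-1)^2c_+<c_-$, and the second claim follows.
\end{proof}

\begin{remark}
The elephant with $p=0$ corresponds to the excluded endpoint $q_0=-1/(d-1)$. For every $d\geq3$, it also returns at rate $\rho$. Indeed, $\kappa_{q_0}\leq(q_0/q)\kappa_q$ for $q_0<q<0$, which gives the upper bound as $q\downarrow q_0$. For the lower bound, start with a closed word whose first two letters differ, so that no later transition has probability zero. Then append closed words of length $\ell$ given by Lemma~\ref{L:count} for $\eta=\mu$. Along all such sequences $L_n\to\eta'$ uniformly, and $h(\mu)=\log(d\rho)$.
\end{remark}

\section{A sufficient condition for monotonicity}\label{S:mono}

We finish by showing that, when the generators are interchangeable, more memory cannot decrease the spectral radius.

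\begin{proposition}\label{P:mono}
Let $\mu$ be uniform, and assume that every permutation of the pairs $\{s,s^{-1}\}$, $s\in S$, is induced by an automorphism of $\Gamma$. Then $q\mapsto\rho_q$ is nondecreasing on $[0,1)$.
\end{proposition}

This applies to free groups and to free products of copies of $\Z/2\Z$. For these groups and every $d\geq3$, Theorem~\ref{T:tree} and the continuity of $\rho_q$ therefore give a single threshold $q_c\in[1/(6\sqrt d),2/\sqrt d]$ such that $\rho_q=\rho$ if and only if $q\leq q_c$.

\begin{proof}
For $\mathbf a=(a^1,\ldots,a^m)\in\mathcal C^m$ and $n=mk$, set
\[
E_{q,k}(\mathbf a)=\E_q\Big(\prod_{i=1}^na^{\lceil i/k\rceil}(\xi_i)\Big).
\]
For a type $\eta$ of length $k$, the number of words with that type lies between $(k+1)^{-d}\e^{kH(\eta)}$ and $\e^{kH(\eta)}$; see \cite[Section 2.1.1]{DZ}. By Lemma~\ref{L:block}(i), the upper and lower limits of $n^{-1}\log E_{q,k}(\mathbf a)$ as $k\to\infty$ are thus within $\varepsilon_m$ of
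\[
\max_{\eta^1,\ldots,\eta^m\in\mathcal P}\ \frac1m\sum_{j=1}^m\big(\langle\eta^j,\log a^j\rangle-H(\eta^j|p^j)\big).
\]
By joint convexity of the relative entropy, we may restrict this maximum to symmetric $\eta^j$. Its supremum over $\mathbf a$ is then $\sup A_q^m$, by Lemma~\ref{L:dual}. In view of Lemma~\ref{L:block}(ii), it suffices to find, for each $\mathbf a$, some $\mathbf a^*\in\mathcal C^m$ such that $E_{q,k}(\mathbf a)\leq E_{q',k}(\mathbf a^*)$ for all $k$ and all $0\leq q\leq q'<1$.

We use K\"ursten's representation \cite{Ku}. Join each $i\in\{2,\ldots,n\}$ to a uniform element of $\{1,\ldots,i-1\}$, keep each edge with probability $q$, and give each resulting cluster a label with law $\mu$, all independently. The labels of $1,\ldots,n$ are distributed as $\xi_1,\ldots,\xi_n$ under $\P_q$. Hence
\[
E_{q,k}(\mathbf a)=\E\Big(\prod_{\text{clusters }K}\Big\langle\mu,\prod_{i\in K}a^{\lceil i/k\rceil}\Big\rangle\Big).
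\]
Order the pairs $\{s,s^{-1}\}$, and let $\mathbf a^*$ be obtained by rearranging each $a^j$ in nonincreasing order. By assumption, the pairs have equal mass and $\mathbf a^*\in\mathcal C^m$. By the rearrangement inequality, no factor in the product decreases when $\mathbf a$ is replaced by $\mathbf a^*$. For $\mathbf a^*$, Chebyshev's sum inequality shows that merging two clusters does not decrease the product either. Under the monotone coupling of the percolations, raising $q$ to $q'$ only merges clusters, which completes the proof.
\end{proof}

\end{document}
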